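\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{nt}{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\hoo}{\hat{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Hom}{Hom}

\title{Reciprocity laws on algebraic surfaces\\ by a symmetry argument.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Consider an integral algebraic surface $X$ over a field $k$, with arbitrary
singularities. To a closed point $x$ of an irreducible curve $C\subset X$ one
attaches a ring $K_{x,C}=\bigoplus_i L_i$, a finite sum of two-dimensional
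local fields $L_i\simeq k_i((t_i))((u_i))$ with $[k_i:k]<\infty$.

For $L=k'((t))((u))$ and $f\in L^*$, write $\nu_2(f)$ for the order of $f$ in
$u$, and $\nu_1(f)$ for the order in $t$ of the leading coefficient of $f$. Put
$$
\nu_L(f,g)=\nu_1(f)\nu_2(g)-\nu_1(g)\nu_2(f),\qquad
\nu_{x,C}=\sum_i\,[k_i:k]\,\nu_{L_i}.
$$
This note is about the following two laws. In both of them $f,g\in k(X)^*$,
and the finiteness of the sum is part of the assertion.

\medskip
{\em Around any closed point $x\in X$, smooth or singular,}
$$\sum_{C\ni x}\nu_{x,C}(f,g)=0 .$$

{\em Along any irreducible projective curve $C\subset X$,}
$$\sum_{x\in C}\nu_{x,C}(f,g)=0 .$$

Osipov~\cite{Os} proved these laws (the second for smooth $X$), together with
a version of the first for the completed local ring. He realized the symbol as
a commutator in a central extension built from Kapranov's dimension
theories~\cite{Ka}, and split the extension using the cohomology of adelic
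complexes. A later treatment by indices of subspaces is in~\cite{PR}.

Classically, the second law reduces to the fact that a principal divisor on a
curve has degree zero. The first law is also easy, by a count of lengths, when
the divisors of $f$ and $g$ have no common component. At a smooth point unique
factorization reduces everything to this case. So the difficulty is in common
components through a singular point. It is the same difficulty as in the
commutativity of intersection with Cartier divisors, and it has been overcome
by higher $K$-theory \cite[\S7]{Q}, by norms in Milnor $K$-theory~\cite{Kato},
by induction over blow-ups (\cite[Theorem~2.4]{F}, \cite[\S1]{Kr}), and by
finite ring extensions and periodic complexes \cite[Tag~0EAX]{St}. The work
closest to ours is that of Roberts and Spiroff~\cite{RS}. They stay inside the
normal local ring and argue by induction, using auxiliary elements with
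prescribed orders.

We also use such elements, but we need no induction and compute nothing at a
common component. The easy case alone forces the sum around a normal point to
have the form
$$\sum_P c_P\,v_P(f)\,v_P(g),$$
where $v_P$ is the order along a curve $P$ and the $c_P$ do not change when $f$
and $g$ are exchanged. Thus the sum is symmetric in $f$ and $g$. It is
skew-symmetric by definition, so it is zero.

This step (Proposition~\ref{main}) is the contribution of the note; I have not
found it in the literature. The other steps are classical, and we include their
proofs. The reciprocity laws are proved in Sections~\ref{sym}--\ref{curves}.
Section~\ref{ext}, which is not needed for them, recovers the commutator
formula and the splitting of central extensions.

\section{The symbol in terms of valuations.}\label{sym}

For a discrete valuation $v$ of a field, let $\partial_v(f,g)$ be the residue
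class of the unit $f^{v(g)}g^{-v(f)}$. This is the tame symbol without its
sign. It is bimultiplicative, it satisfies
$\partial_v(g,f)=\partial_v(f,g)^{-1}$, and it equals $1$ if $v(f)=v(g)=0$.
For $L=k'((t))((u))$, applying $\nu_1$ to $f^{\nu_2(g)}g^{-\nu_2(f)}$ gives
\begin{equation}\label{loc}
\nu_L(f,g)=\ord_t\partial_{\nu_2}(f,g).
\end{equation}

We recall which fields $L_i$ enter the definition of $\nu_{x,C}$ (see \cite{P},
\cite[Theorem~3.3.2]{Y}, or \cite[\S2.2]{Os2}). Let $X'\to X$ be the
normalization. The fields are indexed by the pairs $(D,y)$, where
$D\subset X'$ is an irreducible curve over $C$, and $y$ is a point over $x$ of
the normalization $\tilde D$ of $D$. For the field indexed by $(D,y)$, the
valuation $\nu_2$ restricts on $k(X)$ to the order along $D$, and its residue
field is the completion of $k(D)$ at $y$. Hence for $f,g\in k(X)^*$
\begin{equation}\label{glob}
\nu_{x,C}(f,g)=\sum_{(D,y)}[k(y):k]\,\ord_y\partial_D(f,g).
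\end{equation}

\section{The law around a point.}\label{points}

\subsection{The sum attached to a normal local ring.}

Let $A$ be the local ring of a closed point of $X'$, or its completion, and let
$K=\Frac A$. The letters $P,Q$ denote primes of $A$ of height one, and $v_P$ is
the valuation at $P$. We use these standard properties \cite[7.8.3]{EGA}: $A$
is a normal noetherian local domain of dimension two, its residue field is
finite over $k$, and the normalization $R_P$ of $A/P$ is finite over $A/P$.

Thus $R_P$ is a semilocal Dedekind domain. For $h\in(\Frac R_P)^*$ put
$w_P(h)=\sum_y[k(y):k]\ord_y h$, where $y$ runs over the maximal ideals of
$R_P$. In particular, $w_P(a)=\dim_k R_P/aR_P$ for $a\in A\setminus P$.

\begin{defin}
For $f,g\in K^*$ let $|f|$ be the finite set of those $P$ for which
$v_P(f)\ne0$, and let
$$S(f,g)=S_A(f,g)=\sum_P w_P\bigl(\partial_P(f,g)\bigr)\in\Z .$$
\end{defin}

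Only the primes in $|f|\cup|g|$ contribute to the sum. The pairing $S$ is
bimultiplicative and skew-symmetric.

\begin{lemma}\label{avoid}
Let $\Sigma$ be a finite set of primes of height one.
\begin{enumerate}
\item For each $P\in\Sigma$ there is a non-zero $\pi\in A$ with $v_P(\pi)=1$
and $|\pi|\cap\Sigma=\{P\}$.
\item Any $h\in K^*$ with $|h|\cap\Sigma=\emptyset$ is a quotient of two
non-zero elements of $A$ which lie in no prime of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use prime avoidance: an ideal contained in a finite union of ideals, at most
two of which are not prime, is contained in one of them \cite[Lemma~3.3]{E}.
For item~1, take $\pi\in P$ outside $A\cap P^2A_P$ and outside the other primes
of $\Sigma$. For item~2, the ideal $\{c\in A: ch\in A\}$ lies in no
$Q\in\Sigma$, because $h\in A_Q$. Take a non-zero $c$ in it outside all these
$Q$, and write $h=(ch)/c$.
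\end{proof}

\subsection{Divisors without common components.}

The next lemma is the classical count of lengths, cf.\
\cite[Theorem~2.4, Case~1]{F}.

\begin{lemma}\label{coprime}
If $h\in K^*$, $b\in A\setminus\{0\}$ and $|h|\cap|b|=\emptyset$, then
$S(h,b)=S(b,h)=0$.
\end{lemma}

\begin{proof}
By item~2 of Lemma~\ref{avoid} we may assume that $h=a\in A$. Then $A/(a,b)$
has finite dimension over $k$, and
$$S(a,b)=\sum_{P\in|b|}v_P(b)\,w_P(a)-\sum_{P\in|a|}v_P(a)\,w_P(b).$$
We claim that both sums equal $\dim_kA/(a,b)$. By symmetry it suffices to treat
the first.

For a finitely generated $A/bA$-module $M$ put
$$\chi(M)=\dim_k M/aM-\dim_k\ker(a\colon M\to M).$$
Both spaces are finitely generated over $A/(a,b)$, so $\chi(M)$ is defined. It
is additive in short exact sequences by the snake lemma, and it is zero if
$\dim_kM<\infty$. For $P\in|b|$ the quotient $R_P/(A/P)$ has finite dimension,
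so $\chi(A/P)=\chi(R_P)=w_P(a)$.

The module $A/bA$ has a finite filtration in which each quotient is either the
residue field of $A$ or $A/P$ with $P\in|b|$. Localization at $P$ shows that
$A/P$ occurs $v_P(b)$ times. Hence the first sum is $\chi(A/bA)$.

Finally, $a$ acts injectively on $A/bA$. Indeed, $ac\in bA$ implies
$v_P(c)\ge v_P(b)$ for all $P$, and then $c\in bA$ because $A$ is normal.
So $\chi(A/bA)=\dim_kA/(a,b)$.
\end{proof}

\subsection{Symmetry.}

\begin{prop}\label{main}
$S(f,g)=0$ for all $f,g\in K^*$.
\end{prop}

\begin{proof}
By bimultiplicativity we may assume that $f,g\in A$. Let $\Sigma=|f|\cup|g|$.
For each $P\in\Sigma$, use item~1 of Lemma~\ref{avoid} to choose first
$\pi_P\in A$ and then $\rho_P\in A$ with
$$
v_P(\pi_P)=v_P(\rho_P)=1,\qquad |\pi_P|\cap\Sigma=\{P\},\qquad
|\rho_P|\cap|\pi_P|=\{P\}.
$$
The element $f\prod_{P\in\Sigma}\pi_P^{-v_P(f)}$ has order zero at all primes
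of $\Sigma$, and so at all primes of $|g|$. The element $g\rho_P^{-v_P(g)}$ has
order zero at all primes of $|\pi_P|$: this is clear at $P$, and at the other
primes of $|\pi_P|$ both $g$ and $\rho_P$ are units. Applying
Lemma~\ref{coprime} to these elements, we get
$$
S(f,g)=\sum_{P\in\Sigma}v_P(f)\,S(\pi_P,g)
      =\sum_{P\in\Sigma}v_P(f)\,v_P(g)\,S(\pi_P,\rho_P).
$$
The choice of $\pi_P$ and $\rho_P$ involved only $\Sigma$, so the same elements
serve for the pair $(g,f)$. Therefore $S(f,g)=S(g,f)$. Since also
$S(f,g)=-S(g,f)$, the integer $S(f,g)$ is zero.
\end{proof}

For a prime $F$ of height one in $\hoo_{x,X}$, let $K_{x,F}$ be the total ring
of fractions of the completion of $(\hoo_{x,X})_F$. It is a finite sum of
two-dimensional local fields (a single field if $x$ is smooth), and $\nu_{x,F}$
is defined from it in the same way as $\nu_{x,C}$. We write $\Frac\hoo_{x,X}$
for the total ring of fractions.

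\begin{Th}\label{point}
Let $x$ be any closed point of $X$. Then the following sums have finitely many
non-zero terms, and
\begin{align*}
\sum_{C\ni x}\nu_{x,C}(f,g)&=0\qquad\text{for }f,g\in k(X)^*,\\
\sum_{F\subset\hoo_{x,X}}\nu_{x,F}(f,g)&=0\qquad
\text{for }f,g\in(\Frac\hoo_{x,X})^*.
\end{align*}
\end{Th}

\begin{proof}
Let $x'$ run over the finitely many points of $X'$ over $x$. To give a pair
$(D,y)$ with $y$ over $x$ is the same as to give a point $x'$, a prime $P$ of
$A=\oo_{x',X'}$, and a maximal ideal of $R_P$. So by~(\ref{glob}) the first sum
is a regrouping of the terms of $\sum_{x'}S_A(f,g)$.

The normalization of $\hoo_{x,X}$ is the product of the rings $A=\hoo_{x',X'}$
\cite[7.8.3]{EGA}. The summands of $K_{x,F}$ are the completions of the fields
$\Frac A$ at the primes $P$ over $F$. The residue field of such a summand is
the local field $\Frac(A/P)$, with valuation ring $R_P$. So by~(\ref{loc}) the
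second sum is a regrouping of the terms of $\sum_{x'}S_A(f,g)$ for these
complete rings.

In both cases Proposition~\ref{main} applies.
\end{proof}

\begin{nt}
The ground field is not essential. For any normal noetherian local domain $A$ of
dimension two, replace $\dim_k$ by length, and let $w_P(a)$ be the length of
$A/(P+aA)$, extended to fractions. Then $\chi(A/P)=w_P(a)$ by definition, and
the proof of Proposition~\ref{main} is otherwise unchanged.
\end{nt}

\section{The law along a curve.}\label{curves}

\begin{Th}\label{curve}
Let $C\subset X$ be an irreducible projective curve, and let $f,g\in k(X)^*$.
Then $\nu_{x,C}(f,g)=0$ for almost all $x\in C$, and
$$\sum_{x\in C}\nu_{x,C}(f,g)=0 .$$
\end{Th}

\begin{proof}
There are finitely many curves $D\subset X'$ over $C$. Each $\tilde D$ is
finite over $C$, hence projective. By~(\ref{glob}), the contribution of $D$ is
the finite sum
$$\sum_{y\in\tilde D}[k(y):k]\,\ord_yh,\qquad h=\partial_D(f,g)\in k(D)^*.$$
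If $h$ is algebraic over $k$, then all terms vanish. Otherwise $h$ defines a
finite morphism $\tilde D\to\mathbb P^1_k$. The direct image of
$\oo_{\tilde D}$ is torsion-free, hence locally free of some rank $n$. Taking
its fibres at $0$ and $\infty$, we see that the zeros of $h$ contribute $n$ and
the poles contribute $-n$.
\end{proof}

\section{Consequences for central extensions.}\label{ext}

In~\cite{Os} the reciprocity laws are deduced from splittings of central
extensions. Here we go in the opposite direction. In this section $k$ is
perfect.

\subsection{The commutator.}

We recall the construction from \cite{Ka} and \cite{Os}. For a linearly locally
compact $k$-space $V$, the $\Z$-torsor $\Dim V$ consists of the integer-valued
functions $d$ on open linearly compact subspaces such that
$d(U')-d(U)=\dim_kU'/U$ whenever $U\subset U'$. For $L=k'((t))((u))$ and
$\oo_n=u^nk'((t))[[u]]$ put
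$$
[\oo_m\mid\oo_n]=\Hom_{\Z}\bigl(\Dim(\oo_m/\oo_N),\Dim(\oo_n/\oo_N)\bigr),
\qquad N\ge m,n.
$$
Increasing $N$ tensors both arguments by the same torsor, and so changes
nothing. Write $\oo_L=\oo_0$. The pairs $(f,d)$ with $f\in L^*$ and
$d\in[\oo_L\mid f\oo_L]$, multiplied by the rule $(f,d)(g,e)=(fg,f(e)\circ d)$,
form a central extension of $L^*$ by $\Z$. Over $\oo_L^*$ it has the section
$f\mapsto(f,\mathrm{id})$. Let
$\langle f,g\rangle=\hat f\hat g\hat f^{-1}\hat g^{-1}\in\Z$, where $\hat f$
and $\hat g$ are any lifts.

The next statement and its proof are Osipov's \cite[Theorem~1]{Os}, up to a
sign which does not affect the applications.

\begin{prop}\label{comm}
$\langle f,g\rangle=-[k':k]\,\nu_L(f,g)$ for all $f,g\in L^*$.
\end{prop}

\begin{proof}
Both sides are bimultiplicative and alternating, and both vanish on pairs of
units. So we may take $f\in\oo_L^*$ and $g=u^{-1}$. Choose
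$d\in[\oo_0\mid\oo_{-1}]=\Dim(\oo_{-1}/\oo_0)$, and let
$U=u^{-1}k'[[t]]\subset\oo_{-1}/\oo_0$. The products of $(f,\mathrm{id})$ and
$(g,d)$ in the two orders are $(fg,f(d))$ and $(fg,d)$. Hence
$\langle f,g\rangle=d(f^{-1}U)-d(U)=[k':k]\,\nu_1(f)$, while
$\nu_L(f,g)=-\nu_1(f)$.
\end{proof}

\subsection{Splitting.}

Suppose that an abelian group $H$ maps to the multiplicative groups of a family
of two-dimensional local fields $L_i$, and that each $h\in H$ is a unit in
almost all $\oo_{L_i}$. The pairs $(h,d)$ with
$d\in\bigotimes_i[\oo_{L_i}\mid h\oo_{L_i}]$ form a central extension
$\widehat H$ of $H$ by $\Z$.

\begin{cons}
The extension $\widehat H$ splits in the following cases.
\begin{enumerate}
\item $H=(\Frac\hoo_{x,X})^*$ for a fixed point $x$, and the $L_i$ are the
summands of all the $K_{x,F}$.
\item $H=k(X)^*$, the surface $X$ is smooth, $C$ is an irreducible projective
curve, and the $L_i$ are the fields $K_{x,F}$ such that $x\in C$ and $F$ is not
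a branch of $C$.
\end{enumerate}
\end{cons}

\begin{proof}
In case~2 each $h$ is indeed a unit in almost all $\oo_{L_i}$, since the
components of its divisor other than $C$ meet $C$ in finitely many points.

By Proposition~\ref{comm}, the commutator in $\widehat H$ is $-\sum\nu_{x,F}$,
summed over the given family. In case~1 this is zero by Theorem~\ref{point}. In
case~2 it equals $\sum_{x\in C}\nu_{x,C}$ by Theorem~\ref{point}, and this is
zero by Theorem~\ref{curve}. So $\widehat H$ is abelian.

Let $H_0\subset H$ consist of the elements which are units in all $\oo_{L_i}$.
Over $H_0$ we have the section $h\mapsto(h,\mathrm{id})$. The valuations embed
$H/H_0$ in $\bigoplus_i\Z$, so $H/H_0$ is free abelian. Therefore
$H=H_0\times H_1$ with $H_1$ free abelian, and lifting a basis of $H_1$ extends
the section to $H$.
\end{proof}

\begin{nt}
The two cases correspond to Propositions~10 and~12 of~\cite{Os}. The second is
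stated there in terms of the rings $B_x=\hoo_{x,X}[u_C^{-1}]$, where $u_C$ is a
local equation of $C$. The maximal ideals of $B_x$ are given by the primes $F$
of case~2, and $B_x/hB_x=\bigoplus_F\oo_{K_{x,F}}/h\oo_{K_{x,F}}$ for non-zero
$h\in B_x$.
\end{nt}

\end{document}
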